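\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\newcommand{\MM}{\mathfrak{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\phi}{\varphi}
\newcommand{\equivls}{\equiv^{\textup{Ls}}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
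\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Long dividing and Erd\H{o}s cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Long dividing and isi-dividing are variants of dividing that use very long sequences in place of indiscernible ones. They were introduced to prove Kim-Pillay style theorems in positive logic and in accessible categories. Dobrowolski and Kamsma asked whether long dividing implies dividing. We show that a positive answer is equivalent to a large cardinal axiom: the $\alpha$-Erd\H{o}s cardinal exists for every infinite ordinal $\alpha$. In particular the answer is negative in $L$. The same goes for isi-dividing. If the axiom fails then a counterexample is given by a non-forking type in one fixed $\aleph_0$-categorical NSOP$_4$ theory.

We also prove in ZFC that there is no counterexample in a thick positive NSOP$_1$ theory or in a first-order NTP$_2$ theory. Finally, we show that dividing can take over the role of long dividing in the comparison with abstract independence relations that underlies the Kim-Pillay style theorem for Kim-independence.
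\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Kim-Pillay theorem \cite{KP} characterises simple theories by the existence of a well-behaved independence relation, and identifies that relation as non-dividing. For NSOP$_1$ theories the corresponding relation is Kim-independence \cite{KR}. Theorems of this kind are also available beyond full first-order logic. Kamsma proved the uniqueness of such relations in certain accessible categories \cite{Kam20, Kam24}, and Dobrowolski and Kamsma developed Kim-independence, with a Kim-Pillay style theorem, for thick positive theories \cite{DK}.

All three of these papers compare an abstract independence relation with a modified form of dividing. A type $p(x,b)$ \emph{long divides} if there are arbitrarily long sequences of conjugates of $b$ such that $p(x,y)$ is inconsistent along each of their large subsequences. It \emph{isi-divides} if the sequences can be taken to be end-homogeneous over a chain of models. The advantage is that no indiscernibility is required, so a sequence built by transfinite induction can be used as it stands.

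Dividing implies both of these notions. The converse was known under the assumption that there is a proper class of Ramsey cardinals. Whether it holds outright is asked in \cite[Question 9.10]{DK}, and again in \cite[Remark 6.3(iv)]{Kam24}. The aim of this paper is to answer that question.

\textbf{Main results.} Write $(\mathsf{E})$ for the statement that the $\alpha$-Erd\H{o}s cardinal exists for every infinite ordinal $\alpha$. Our main result, Theorem \ref{thm:main}, is that the following are equivalent over ZFC:
\begin{itemize}
\item the statement $(\mathsf{E})$;
\item long dividing implies dividing in every positive theory;
\item isi-dividing implies dividing in every positive theory;
\item isi-dividing implies forking in a specific $\aleph_0$-categorical first-order theory $T_*$.
\end{itemize}
So large cardinals cannot be avoided, and $(\mathsf{E})$ is exactly the assumption that is needed.

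No such assumption is needed for tame theories. In ZFC, long dividing implies dividing in all thick positive NSOP$_1$ theories (Theorem \ref{thm:nsop1}) and in all first-order NTP$_2$ theories (Theorem \ref{thm:ntp2}), over arbitrary base sets. The theory $T_*$ is NSOP$_4$. In full first-order logic NSOP$_1$, NSOP$_2$ and NSOP$_3$ coincide \cite{Mut, Che}, so this is the lowest level of the NSOP$_n$ hierarchy at which a first-order counterexample can occur.

Lastly, \cite[Proposition 9.14]{DK} says that a suitable abstract independence relation holds whenever there is no long dividing. We prove in ZFC that it already holds whenever there is no dividing (Theorem \ref{thm:kp}).

These results are narrower in scope than those of \cite{DK}. They settle one of the two questions posed there, and they do not extend Kim-independence to further theories or base sets.

\textbf{Challenges.} It is not enough to find a theory in which long sequences lack indiscernible subsequences. Kaplan and Shelah \cite{KS} found an NIP theory in which indiscernible subsequences exist only when set theory provides them, but by Theorem \ref{thm:ntp2} long dividing implies dividing in that theory. The failure of homogeneity has to be turned into inconsistency of a complete type.

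The obvious attempt is to name a colouring of the finite sets and to let the type say that the neighbours of $x$ form a homogeneous set. However, a complete type then also specifies the colours of that set, and it divides along an indiscernible sequence with other colours. We therefore leave the colours out of the language and record only when two of them differ. The resulting hypergraphs have no large complete subhypergraphs, so they have no edges on any indiscernible sequence.

\textbf{Overview.} Section \ref{sec:prelim} contains the definitions and the partition calculus that we need. In Section \ref{sec:erdos} we show that $(\mathsf{E})$ is sufficient. Sections \ref{sec:nsop1} and \ref{sec:ntp2} deal with NSOP$_1$ and NTP$_2$ theories, and Section \ref{sec:kp} with abstract independence relations. In Section \ref{sec:example} we construct $T_*$ and complete the proof of the main result. That section does not depend on Sections \ref{sec:nsop1}--\ref{sec:kp}.

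\section{Preliminaries}
\label{sec:prelim}
Our terminology for positive logic is that of \cite[Section 2]{DK}. A complete theory in full first-order logic, which we simply call a \emph{first-order theory}, is a special case by Morleyisation.

\begin{convention}
Throughout, $T$ is a positive theory with the joint embedding property and $\MM$ is a monster model, taken as large as the cardinals under discussion require. Formulas are positive existential, types are maximal, and $|T|$ is the number of formulas. Tuples may be infinite. The letters $M$ and $N$ denote existentially closed (e.c.) models inside $\MM$.
\end{convention}

A substructure of $\MM$ is an e.c.\ model exactly when its inclusion is an immersion, that is, when it reflects the truth of formulas. It follows that directed unions of e.c.\ models are e.c.\ models, and that each set $A$ lies in an e.c.\ model of size at most $|A| + |T|$.

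\begin{definition}
Let $\Sigma(x,y)$ be a set of formulas over $C$. It is \emph{consistent along} $(b_i)_{i \in I}$ if $\bigcup_{i \in I} \Sigma(x,b_i)$ is consistent. We say that $\Sigma(x,b)$ \emph{divides over $C$} if $\Sigma(x,y)$ is inconsistent along some $C$-indiscernible sequence $(b_i)_{i<\omega}$ with $b_0 \equiv_C b$.
\end{definition}

By compactness, if $\Sigma(x,b)$ does not divide over $C$ then $\Sigma(x,y)$ is consistent along every infinite $C$-indiscernible sequence in $\tp(b/C)$.

\begin{definition}[\cite{Kam20}]
A sequence $(b_i)_{i<\lambda}$ is an \emph{isi-sequence over $C$} if there is a continuous increasing chain $(M_i)_{i<\lambda}$ of e.c.\ models such that $C \subseteq M_0$, and $b_i \in M_{i+1}$ and $b_i \equiv_{M_i} b_j$ for all $i \leq j < \lambda$.
\end{definition}

\begin{definition}[{\cite{Kam20}, \cite[Definition 9.9]{DK}}]
\label{def:long}
Let $p(x,y) = \tp(ab/C)$. Then $p(x,b)$ \emph{long divides over $C$} if for every sufficiently large cardinal $\lambda$ there are a sequence $(b_i)_{i<\lambda}$ in $\tp(b/C)$ and a cardinal $\kappa < \lambda$ such that $p(x,y)$ is inconsistent along $(b_i)_{i \in I}$ whenever $I \subseteq \lambda$ and $|I| \geq \kappa$. It \emph{isi-divides over $C$} if these sequences can be chosen to be isi-sequences over $C$.
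\end{definition}

We turn to partition calculus. For finite sets of ordinals, $s < t$ means that every element of $s$ is below every element of $t$. A set $H$ is \emph{homogeneous} for a function $c$ on $[\lambda]^{<\omega}$ if $c$ is constant on $[H]^n$ for each $n < \omega$.

\begin{definition}
We write $\lambda \to (\alpha)^{<\omega}$ if every $c: [\lambda]^{<\omega} \to 2$ has a homogeneous set of order type $\alpha$. The least such $\lambda$, if there is one, is the \emph{$\alpha$-Erd\H{o}s cardinal} $\kappa(\alpha)$. So $(\mathsf{E})$ is equivalent to the following statement: for every infinite cardinal $\kappa$ there is $\lambda$ with $\lambda \to (\kappa)^{<\omega}$.
\end{definition}

\begin{fact}[{see \cite[Sections 7 and 9]{Kan}}]
\label{fact:erdos}
If $\kappa(\omega_1)$ exists then $0^\sharp$ exists, and so $V \neq L$. If $\kappa$ is a Ramsey cardinal then $\kappa$ is inaccessible and $\kappa(\alpha) < \kappa$ for all infinite $\alpha < \kappa$.
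\end{fact}

The next two lemmas are classical. The first goes back to Silver and the second is the combinatorial content of Morley's omitting types theorem.

\begin{lemma}
\label{lem:colours}
Let $\kappa$ be an infinite cardinal, let $\chi < \kappa$ and suppose that $\lambda \to (\kappa)^{<\omega}$. Then every $c: [\lambda]^{<\omega} \to \chi$ has a homogeneous set of size $\kappa$.
\end{lemma}
\begin{proof}
Set $c'(u) = 0$ if $u = s \cup t$ with $s < t$, $|s| = |t|$ and $c(s) = c(t)$, and set $c'(u) = 1$ otherwise. Let $H$ be homogeneous for $c'$ and of order type $\kappa$. Fix $n \geq 1$ and cut $H$ into $\kappa$ consecutive blocks of size $n$. Two blocks get the same value under $c$, so $c'$ is $0$ on $[H]^{2n}$. Given $s, s' \in [H]^n$, take $t \in [H]^n$ above both. Then $c(s) = c(t) = c(s')$.
\end{proof}

\begin{lemma}
\label{lem:morley}
Let $\chi$ be infinite, let $\lambda \geq \beth_{\chi^+}$ and let $c: [\lambda]^{<\omega} \to \chi$. Then there are colours $(r_n)_{n<\omega}$ such that for every $n$ there is an infinite $H \subseteq \lambda$ with $c(u) = r_{|u|}$ for all $u \in [H]^{\leq n}$.
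\end{lemma}
\begin{proof}
We choose $r_n$ by induction, so that for each $\alpha < \chi^+$ there is such a set $H$ of size at least $\beth_\alpha$. Put $r_0 = c(\emptyset)$. Given $r_0, \ldots, r_n$ and $\chi \leq \alpha < \chi^+$, take a set of size at least $\beth_{\alpha+\omega}$ that works for $n$. By the Erd\H{o}s-Rado theorem it has a subset of size at least $\beth_\alpha$ whose $(n+1)$-element subsets all have one colour. Some colour arises in this way for cofinally many $\alpha < \chi^+$, and we take it to be $r_{n+1}$.
\end{proof}

\section{Erd\H{o}s cardinals suffice}
\label{sec:erdos}
The following refines the argument with Ramsey cardinals that is given after \cite[Question 9.10]{DK}. The point is that a subsequence of full length is not needed.

\begin{proposition}
\label{prop:sufficient}
Assume $(\mathsf{E})$. Then long dividing implies dividing in every positive theory.
\end{proposition}
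\begin{proof}
Let $p(x,y) = \tp(ab/C)$ and suppose that $p(x,b)$ does not divide over $C$. Put $\chi = 2^{|T|+|C|+|b|}$ and let $\lambda_0 \geq \chi$ be any cardinal. Using $(\mathsf{E})$, choose $\lambda_{n+1}$ with $\lambda_{n+1} \to (\lambda_n^+)^{<\omega}$, and let $\lambda = \sup_{n<\omega} \lambda_n$. It is enough to show that the condition in Definition \ref{def:long} fails at $\lambda$.

Let $(b_i)_{i<\lambda}$ be a sequence in $\tp(b/C)$ and let $\kappa < \lambda$. Pick $n$ with $\kappa \leq \lambda_n$. Colour each finite $u \subseteq \lambda_{n+1}$ by $\tp((b_i)_{i \in u}/C)$. There are at most $\chi$ colours, so Lemma \ref{lem:colours} yields a homogeneous set $I$ of size $\lambda_n^+ > \kappa$. Then $(b_i)_{i \in I}$ is $C$-indiscernible, and hence $p(x,y)$ is consistent along it.
\end{proof}

\section{NSOP$_1$ theories}
\label{sec:nsop1}
In ZFC we cannot pass to an indiscernible subsequence, but we can pass to an independent one. The argument is a standard use of Fodor's lemma and works in any theory. We write $A \ind^u_M b$ if $\tp(A/Mb)$ is finitely satisfiable in $M$.

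\begin{lemma}
\label{lem:heir}
Let $\nu \geq \theta \geq |T| + |C|$, let $\lambda = (2^\nu)^+$ and let $(b_i)_{i<\lambda}$ be a sequence of tuples of length at most $\theta$. Then there are an e.c.\ model $M \supseteq C$ of size at most $\theta$ and a set $S \subseteq \lambda$ of size $\lambda$ such that $b_{<i} \ind^u_M b_i$ for all $i \in S$.
\end{lemma}
\begin{proof}
Take a continuous increasing chain $(N_i)_{i<\lambda}$ of e.c.\ models of size at most $2^\nu$ with $Cb_{<i} \subseteq N_i$. For each $i$, by closing off under witnesses, we find a set $M_i$ with $C \subseteq M_i \subseteq N_i$ and $|M_i| \leq \theta$ such that every formula over $M_i b_i$ with a solution in $N_i$ has a solution in $M_i$. Then $M_i$ is a substructure that is immersed in $N_i$, so it is an e.c.\ model. Also $N_i \ind^u_{M_i} b_i$.

If $\cf(i) = \theta^+$ then $M_i \subseteq N_j$ for some $j < i$. By Fodor's lemma one $j$ works for $\lambda$ many $i$. The model $N_j$ has at most $2^\nu$ subsets of size at most $\theta$, so $M_i$ is the same model $M$ for $\lambda$ many of these $i$.
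\end{proof}

We will use the following results about Kim-independence $\ind^K$ and about equality of Lascar strong types $\equivls$.

\begin{fact}[\cite{DK}]
\label{fact:dk}
Let $T$ be thick and NSOP$_1$.
\begin{enumerate}[label=(\roman*)]
\item \emph{(Section 3.)} For every $\theta$ there is a bound on the number of Lascar strong types of tuples of length at most $\theta$ over any e.c.\ model of size at most $\theta$. If $b \equivls_M b'$ then for every $a$ there is $a'$ with $ab \equivls_M a'b'$.
\item \emph{(Propositions 4.3 and 4.4, Remark 4.12.)} If a set of formulas $\Sigma(x,b)$ over $Mb$ does not divide over $M$ then it has a realisation $a$ with $a \ind^K_M b$.
\item \emph{(Remark 4.12, Theorem 6.5.)} If $A \ind^u_M b$ then $b \ind^K_M A$.
\item \emph{(Corollary 7.10(iii).)} Suppose that $b_i \ind^K_M b_{<i}$, $a_i \ind^K_M b_i$ and $a_i \equivls_M a_0$ for all $i < \lambda$. Then there is $a$ with $ab_i \equivls_M a_i b_i$ for all $i < \lambda$.
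\end{enumerate}
\end{fact}

\begin{theorem}
\label{thm:nsop1}
Let $T$ be a thick NSOP$_1$ theory and suppose that $\Sigma(x,b)$ does not divide over $C$. Let $\lambda = (2^\nu)^+$, where $\nu$ is sufficiently large. Then for every sequence $(b_i)_{i<\lambda}$ in $\tp(b/C)$ there is $I \subseteq \lambda$ of size $\lambda$ such that $\Sigma(x,y)$ is consistent along $(b_i)_{i \in I}$. In particular, long dividing implies dividing in $T$.
\end{theorem}
\begin{proof}
Put $\theta = |T| + |C| + |b|$ and let $\nu \geq \theta$ be at least the bound from Fact \ref{fact:dk}(i). Take $M$ and $S$ as in Lemma \ref{lem:heir}. Since $\lambda$ is regular there is $I \subseteq S$ of size $\lambda$ such that the $b_i$ with $i \in I$ all have the same Lascar strong type over $M$. We re-enumerate $(b_i)_{i \in I}$ in increasing order as $(b_i)_{i<\lambda}$. By Fact \ref{fact:dk}(iii) we have $b_i \ind^K_M b_{<i}$ for all $i$.

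Every $M$-indiscernible sequence is $C$-indiscernible, so $\Sigma(x,b_0)$ does not divide over $M$. By Fact \ref{fact:dk}(ii) it has a realisation $a_0$ with $a_0 \ind^K_M b_0$. For $0 < i < \lambda$ pick $a_i$ with $a_i b_i \equivls_M a_0 b_0$. Then $a_i \ind^K_M b_i$ and $a_i \equivls_M a_0$. So Fact \ref{fact:dk}(iv) gives a tuple $a$ with $ab_i \equiv_M a_0 b_0$ for all $i$, and $a$ realises $\bigcup_{i<\lambda} \Sigma(x,b_i)$.
\end{proof}

\section{NTP$_2$ theories}
\label{sec:ntp2}
For NTP$_2$ theories a chain condition takes the place of the independence theorem.

\begin{fact}
\label{fact:ntp2}
Let $T$ be a first-order NTP$_2$ theory and let $M$ be a model.
\begin{enumerate}[label=(\roman*)]
\item \emph{(\cite{CK})} A formula forks over $M$ if and only if it divides over $M$.
\item \emph{(\cite[Section 2]{BC})} If $\phi(x,d_0)$ does not fork over $M$ and $(d_i)_{i<\omega}$ is $M$-indiscernible then $\phi(x,d_0) \wedge \phi(x,d_1)$ does not fork over $M$.
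\end{enumerate}
\end{fact}

The next lemma is a classical result on precalibres, see \cite{CN}. We include its short proof.

\begin{lemma}
\label{lem:precalibre}
Let $\nu$ be infinite, let $\lambda = (2^\nu)^+$ and let $\PP$ be a partial order in which every set of pairwise incompatible elements has size at most $\nu$. Then for any $(p_i)_{i<\lambda}$ in $\PP$ there is $I \subseteq \lambda$ of size $\lambda$ such that each finite subset of $\{p_i : i \in I\}$ has a lower bound.
\end{lemma}
\begin{proof}
Let $\BB$ be the Boolean completion of $\PP$ and let $e_i \in \BB$ be the image of $p_i$. Finitely many $p_i$ have a common lower bound exactly when the corresponding $e_i$ have non-zero meet.

Let $\BB_i$ be the closure of $\{e_j : j < i\}$ under complements and under joins of at most $\nu$ elements. Then $|\BB_i| \leq 2^\nu$. By the chain condition every join in $\BB$ is the join of a subfamily of size at most $\nu$, so $\BB_i$ is a complete subalgebra. Let $u_i$ be the least element of $\BB_i$ above $e_i$. If $\cf(i) = \nu^+$ then $\BB_i = \bigcup_{j<i} \BB_j$. So by Fodor's lemma and the bound on $|\BB_j|$ there are $u$ and a set $I$ of size $\lambda$ with $u_i = u$ for all $i \in I$.

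Let $i_0 < \ldots < i_n < i$ be in $I$ and assume inductively that $r = e_{i_0} \wedge \ldots \wedge e_{i_n}$ is non-zero. We have $r \in \BB_i$ and $r \leq u = u_i$. If $r \wedge e_i = 0$ then $u_i \wedge \neg r$ would be a smaller element of $\BB_i$ above $e_i$. Hence $r \wedge e_i \neq 0$.
\end{proof}

\begin{theorem}
\label{thm:ntp2}
The conclusions of Theorem \ref{thm:nsop1} also hold in every first-order NTP$_2$ theory.
\end{theorem}
\begin{proof}
Put $\theta = |T| + |C| + |b| + |x|$ and let $\nu \geq \beth_{(2^\theta)^+}$. Fix a model $M \supseteq C$ of size at most $\theta$. Let $\PP$ consist of the partial types in $x$ that have at most $\theta$ formulas and do not fork over $M$, ordered by reverse inclusion. Each $\Sigma(x,b_i)$ does not divide over $C$, hence not over $M$, so it belongs to $\PP$ by Fact \ref{fact:ntp2}(i). Members of $\PP$ are consistent. So by compactness it suffices to check the hypothesis of Lemma \ref{lem:precalibre}.

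Suppose that there are $\nu^+$ pairwise incompatible members of $\PP$. After thinning out, they are of the form $\pi(x,d_i)$ for a single set of formulas $\pi(x,z)$ with $|z| \leq \theta$. So $\pi(x,d_i)$ does not fork over $M$, while $\pi(x,d_i) \cup \pi(x,d_j)$ does for $i < j$. Apply Lemma \ref{lem:morley} to the colouring by types over $M$. By compactness we obtain an $M$-indiscernible sequence $(d'_n)_{n<\omega}$ with $d'_0 d'_1 \equiv_M d_i d_j$ for some $i < j$. Then there is a finite conjunction $\phi(x,z)$ of formulas from $\pi(x,z)$ such that $\phi(x,d'_0) \wedge \phi(x,d'_1)$ forks over $M$. As $\phi(x,d'_0)$ does not fork over $M$, this contradicts Fact \ref{fact:ntp2}(ii).
\end{proof}

\section{Abstract independence relations}
\label{sec:kp}
In this section $T$ is any positive theory and $\ind$ is an automorphism invariant ternary relation whose base ranges over e.c.\ models. We consider the following properties from \cite[Theorem 9.1]{DK}. Neither base-monotonicity nor the independence theorem is among them.
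\begin{itemize}
\item \textsc{Finite Character}: if $a \ind_M b_0$ for each finite $b_0 \subseteq b$ then $a \ind_M b$.
\item \textsc{Existence}: $a \ind_M M$.
\item \textsc{Monotonicity}: if $aa' \ind_M bb'$ then $a \ind_M b$.
\item \textsc{Symmetry}: if $a \ind_M b$ then $b \ind_M a$.
\item \textsc{Local Character}: if $a$ is finite, $\kappa > |T|$ is regular and $(N_i)_{i<\kappa}$ is a continuous chain of e.c.\ models of size less than $\kappa$ with union $N$, then $a \ind_{N_i} N$ for some $i$.
\item \textsc{Extension}: if $a \ind_M b$ then for each $c$ some $a' \equiv_{Mb} a$ satisfies $a' \ind_M bc$.
\item \textsc{Transitivity}: if $M \subseteq N$, $a \ind_M N$ and $a \ind_N b$ then $a \ind_M Nb$.
\end{itemize}

To apply \textsc{Local Character} one needs an independent sequence that comes with a chain of models. Long dividing is used in \cite{DK} because this chain is lost when an indiscernible sequence is extracted. We keep it by writing the chain as a directed union of small models indexed by finite sets, and extracting the whole system. The last paragraph of the proof then follows \cite[Proposition 9.14]{DK}.

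\begin{theorem}
\label{thm:kp}
Suppose that $\ind$ has the seven properties above. If $\tp(a/Mb)$ does not divide over $M$ then $a \ind_M b$.
\end{theorem}
\begin{proof}
By \textsc{Symmetry} and \textsc{Finite Character} it is enough to prove $b \ind_M a$ when $a$ is finite. Put $\theta = |T| + |M| + |b|$ and $\lambda = \beth_{(2^\theta)^+}$.

We construct tuples $b_i \equiv_M b$ for $i < \lambda$, and e.c.\ models $M_s$ of size at most $\theta$ for finite $s \subseteq \lambda$, such that:
\begin{enumerate}[label=(\roman*)]
\item $M_\emptyset = M$, $b_i \in M_{\{i\}}$, and $M_t \subseteq M_s$ whenever $t \subseteq s$;
\item $b_i \ind_M M_s$ whenever $s \subseteq i$.
\end{enumerate}
At stage $i$, \textsc{Existence} and \textsc{Extension} give $b_i \equiv_M b$ that is independent over $M$ from the union of all $M_s$ with $s \subseteq i$. We then choose the $M_s$ with $\max s = i$ by induction on $|s|$.

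Enumerate each $M_s$, possibly with repetitions, as a tuple $m_s$ of length $\theta$. Colour a finite set $u \subseteq \lambda$ by the type of $((b_i)_{i \in u}, (m_s)_{s \subseteq u})$ over $M$, where the variables are indexed through the order isomorphism of $u$ with $|u|$. There are at most $2^\theta$ colours. Let $(r_n)_{n<\omega}$ be the types given by Lemma \ref{lem:morley}. By compactness there are $b'_i$ for $i < \theta^+$, and $m'_s$ for finite $s \subseteq \theta^+$, such that $((b'_i)_{i \in u}, (m'_s)_{s \subseteq u})$ realises $r_{|u|}$ for each finite $u \subseteq \theta^+$. Each of these finite subsystems is conjugate over $M$ to a subsystem of the original one. So $m'_s$ enumerates an e.c.\ model $M'_s$, and (i) and (ii) hold for the new system. Moreover $(b'_i)_{i<\theta^+}$ is an $M$-indiscernible sequence in $\tp(b/M)$.

Let $N_i$ be the union of the $M'_s$ with $s \subseteq i$. This union is directed, so $(N_i)_{i<\theta^+}$ is a continuous chain of e.c.\ models of size at most $\theta$. We have $b'_i \in N_{i+1}$. By (ii), \textsc{Monotonicity} and \textsc{Finite Character} we also have $b'_i \ind_M N_i$.

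Since $\tp(a/Mb)$ does not divide over $M$, there is $a'$ with $a'b'_i \equiv_M ab$ for all $i < \theta^+$. \textsc{Local Character} and \textsc{Monotonicity} give some $i$ with $a' \ind_{N_i} b'_i$. Now \textsc{Symmetry} and \textsc{Transitivity} yield $b'_i \ind_M N_i a'$. Hence $b \ind_M a$ by \textsc{Monotonicity} and invariance.
\end{proof}

\section{The example}
\label{sec:example}
In this section we work in full first-order logic. We first construct the theory $T_*$. Then we show that one of its non-forking types detects the relation $\lambda \to (\kappa)^{<\omega}$ exactly.

\subsection{The theory}
The language has a binary relation symbol $E$ and, for each $n \geq 1$, a relation symbol $D_n$ of arity $2n+1$.

\begin{definition}
Let $\K$ be the class of all structures, finite or infinite, that satisfy the following.
\begin{enumerate}[label=(K\arabic*)]
\item Every relation is symmetric and holds only of tuples of distinct elements. So $E$ is a graph, and $D_n$ is a hypergraph whose edges we call \emph{$D_n$-edges}.
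\item No element is $E$-adjacent to all the elements of a $D_n$-edge.
\item There is no set of size $3n+1$ all of whose $(2n+1)$-element subsets are $D_n$-edges.
\end{enumerate}
We call a set \emph{sparse} if it contains no $D_n$-edge for any $n$.
\end{definition}

For structures $A$ and $B$ that agree on $A \cap B$, their \emph{free amalgam} is the structure on $A \cup B$ whose edges are those of $A$ together with those of $B$. In a configuration that is forbidden by (K2) or (K3), any two elements lie in a common edge of some kind. So such a configuration in a free amalgam lies inside one of the two factors. Hence $\K$ is closed under free amalgams.

It follows that the finite members of $\K$ form a Fra\"iss\'e class. By (K1) it has only finitely many members of each size, up to isomorphism. We let $T_*$ be the theory of its Fra\"iss\'e limit. Then $T_*$ is $\aleph_0$-categorical, it has quantifier elimination, and $\K$ is the class of substructures of its models. In particular, if $A \subseteq \MM$ is a substructure of $B \in \K$ then $B$ embeds into $\MM$ over $A$.

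The following is an instance of a known argument for free amalgamation classes, due to Patel and generalised by Conant \cite{Con}.

\begin{proposition}
\label{prop:nsop4}
The theory $T_*$ is NSOP$_4$.
\end{proposition}
\begin{proof}
Let $(a_i)_{i<\omega}$ be an indiscernible sequence of finite tuples. We need a directed $4$-cycle for $\tp(a_0 a_1)$. Any two distinct terms intersect in the set $R$ of coordinates that are constant along the sequence. Embed the free amalgam of $a_0 a_1$ and $a_1 a_2$ into $\MM$ as $a_0 a_1 a'_2$. Then $a_0 \equiv_R a'_2$, and no edge inside $a_0 a'_2$ meets both $a_0 \setminus R$ and $a'_2 \setminus R$. So $a_0 a'_2 \equiv a'_2 a_0$. Choose $a'_3$ with $a'_2 a'_3 a_0 \equiv a_0 a_1 a'_2$. Then $a_0, a_1, a'_2, a'_3$ is the required cycle.
\end{proof}

\begin{lemma}
\label{lem:neighbour}
Let $B \subseteq A \subseteq \MM$ with $B$ sparse. Then there is $a \notin A$ whose $E$-neighbours in $A$ are exactly the elements of $B$, and which lies in no $D_n$-edge inside $Aa$.
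\end{lemma}
\begin{proof}
Adjoin such an element to $A$ abstractly. There are no new $D_n$-edges, so (K3) holds, and (K2) could only fail at the new element. It does not, because $B$ is sparse. So the extension is in $\K$ and embeds into $\MM$ over $A$.
\end{proof}

\subsection{A non-forking type}
Fix any small set $C$. Let $a$ and $b$ be distinct elements outside $C$ such that $\{a,b\}$ is an $E$-edge and no other edge inside $Cab$ contains $a$ or $b$. Put $p(x,y) = \tp(ab/C)$. By (K2), Lemma \ref{lem:neighbour} and quantifier elimination, for any family $(b_i)_{i \in I}$ in $\tp(b/C)$ we have:
\begin{equation}
\label{eq:sparse}
p(x,y) \text{ is consistent along } (b_i)_{i \in I} \quad \Longleftrightarrow \quad \{b_i : i \in I\} \text{ is sparse.}
\end{equation}

\begin{proposition}
\label{prop:nonforking}
The type $p(x,b)$ does not fork over $C$.
\end{proposition}
\begin{proof}
Let $q(x)$ be the global type saying that $x$ is a new element, that $b$ is its only $E$-neighbour in $\MM$, and that $x$ forms no $D_n$-edge with elements of $\MM$. It is consistent by Lemma \ref{lem:neighbour}, it is complete by quantifier elimination, and it extends $p(x,b)$. So it suffices to show that no formula in $q$ divides over $C$.

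Let $d = (d_0, \ldots, d_k)$ be a tuple of distinct elements with $d_0 = b$, and write $r(x,d)$ for the restriction of $q$ to $d$. Let $(d^i)_{i<\omega}$ be $C$-indiscernible with $d^0 = d$. Put $B = \{d^i_0 : i < \omega\}$. We check two things.

First, $d^j_l \notin B$ when $l \geq 1$. Suppose that $d^i_0 = d^j_l$, so $i \neq j$. If $i < j$ then indiscernibility gives $d^1_0 = d^2_l = d^0_0 = d^1_l$. If $i > j$ then it gives $d^1_0 = d^0_l = d^2_0 = d^1_l$. Both are impossible, as the entries of $d^1$ are distinct.

Second, $B$ is sparse. This is clear if $B$ is a singleton. Otherwise $(d^i_0)_{i<\omega}$ is an indiscernible sequence of distinct elements. If it contained one $D_n$-edge then all its $(2n+1)$-element subsets would be $D_n$-edges, contrary to (K3).

Now apply Lemma \ref{lem:neighbour} to $B$ and the set $A$ of all entries of the $d^i$. The resulting element realises $\bigcup_{i<\omega} r(x,d^i)$.
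\end{proof}

\subsection{Coding colourings}
To produce isi-sequences we need to surround a given sequence with a suitable chain of models.

\begin{lemma}
\label{lem:chain}
Let $(b_i)_{i<\lambda}$ be distinct elements outside $C$ and put $B = \{b_i : i < \lambda\}$. Suppose that every edge inside $CB$ lies inside $C$ or inside $B$. Then there is a continuous increasing chain $(M_i)_{i<\lambda}$ of models containing $C$ such that, for each $i$:
\begin{enumerate}[label=(\roman*)]
\item $M_i \cap B = \{b_j : j < i\}$;
\item every edge inside $M_i B$ lies inside $M_i$ or inside $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
At limit stages we take unions, which preserves (i) and (ii). Otherwise, let $A = C$ if $i = 0$ and let $A = M_{i-1} b_{i-1}$ if $i$ is a successor. Then $A$ satisfies (i) and (ii) in place of $M_i$. Take an abstract model $N \models T_*$ that has $A$ as a substructure, with $N \cap AB = A$. Embed the free amalgam of $N$ and $AB$ into $\MM$ over $AB$, and let $M_i$ be the image of $N$. It is an elementary substructure of $\MM$ by quantifier elimination, and it satisfies (i). Every edge inside $M_i B$ lies inside $M_i$ or inside $AB$, so (ii) holds as well.
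\end{proof}

\begin{theorem}
\label{thm:exact}
Let $\kappa \leq \lambda$ be infinite cardinals. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\lambda \to (\kappa)^{<\omega}$;
\item for every sequence $(b_i)_{i<\lambda}$ in $\tp(b/C)$ there is $I \subseteq \lambda$ of size $\kappa$ such that $p(x,y)$ is consistent along $(b_i)_{i \in I}$;
\item the conclusion of (ii) holds for every isi-sequence $(b_i)_{i<\lambda}$ over $C$ in $\tp(b/C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\implies$ (ii) Give a finite set $u \subseteq \lambda$ colour $1$ if, for some $n$, we have $|u| = 2n+1$ and $\models D_n((b_i)_{i \in u})$. Give it colour $0$ otherwise. Let $I$ be homogeneous of size $\kappa$. By (K1) and (K3), the colour of $[I]^{2n+1}$ is $0$ for every $n$. So $\{b_i : i \in I\}$ is sparse and \eqref{eq:sparse} applies.

(ii) $\implies$ (iii) This is trivial.

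(iii) $\implies$ (i) Let $c: [\lambda]^{<\omega} \to 2$. We define a structure $B$ on distinct elements $(b_i)_{i<\lambda}$. It has no $E$-edges. Any $(2n+1)$-element set $u \subseteq \lambda$ can be written uniquely as $s \cup t \cup \{j\}$ with $|s| = |t| = n$ and $s < t < \{j\}$. We declare that
\[
\{b_i : i \in u\} \text{ is a $D_n$-edge} \quad \Longleftrightarrow \quad c(s) \neq c(t).
\]
Note that this condition does not depend on $j$.

Conditions (K1) and (K2) are clear. For (K3), write a given set of $3n+1$ indices as $s_0 \cup s_1 \cup s_2 \cup \{j\}$, with blocks $s_0 < s_1 < s_2 < \{j\}$ and $|s_0| = |s_1| = |s_2| = n$. Two of $s_0, s_1, s_2$ have the same colour, and together with $j$ they index a set that is not a $D_n$-edge. So $B \in \K$. We embed the free amalgam of $B$ and $C$ over $\emptyset$ into $\MM$ over $C$, and identify $B$ with its image. Then $b_i \equiv_C b$ for all $i$.

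We claim that $(b_i)_{i<\lambda}$ is an isi-sequence over $C$. Take $(M_i)_{i<\lambda}$ from Lemma \ref{lem:chain}, so $b_i \in M_{i+1}$. Let $i \leq j < \lambda$. Then $b_j \notin M_i$, and an edge inside $M_i b_j$ that contains $b_j$ lies inside $B$. The other elements of such an edge have indices below $i$, so $j$ is its largest index. By the definition of $D_n$, the subsets of $M_i$ that form an edge with $b_j$ are therefore the same for all $j \geq i$. Quantifier elimination gives $b_i \equiv_{M_i} b_j$, which proves the claim.

By (iii) and \eqref{eq:sparse} there is $I \subseteq \lambda$ of size $\kappa$ such that $\{b_i : i \in I\}$ is sparse. Passing to an initial segment, we may assume that $I$ has order type $\kappa$, and so has no largest element. Let $n \geq 1$ and $s, s' \in [I]^n$. Choose $t \in [I]^n$ above $s \cup s'$ and $j \in I$ above $t$. Neither $s \cup t \cup \{j\}$ nor $s' \cup t \cup \{j\}$ indexes a $D_n$-edge, so $c(s) = c(t) = c(s')$. Thus $I$ is homogeneous for $c$.
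\end{proof}

\subsection{The equivalence}
We can now put everything together.

\begin{theorem}
\label{thm:main}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the $\alpha$-Erd\H{o}s cardinal exists for every infinite ordinal $\alpha$;
\item long dividing implies dividing in every positive theory;
\item isi-dividing implies dividing in every positive theory;
\item isi-dividing implies forking in the $\aleph_0$-categorical NSOP$_4$ theory $T_*$.
\end{enumerate}
If these statements fail then over every set $C$ in $T_*$, and in particular over every model, there is a type that isi-divides but does not fork.
\end{theorem}
\begin{proof}
Proposition \ref{prop:sufficient} is (i) $\implies$ (ii). The implications (ii) $\implies$ (iii) $\implies$ (iv) hold because isi-dividing implies long dividing and dividing implies forking.

Suppose that (i) fails. Fix an infinite cardinal $\kappa$ such that no $\lambda$ satisfies $\lambda \to (\kappa)^{<\omega}$. Let $C$ be any set in $T_*$ and let $p(x,b)$ be as above. By Theorem \ref{thm:exact}, for every cardinal $\lambda > \kappa$ there is an isi-sequence $(b_i)_{i<\lambda}$ over $C$ in $\tp(b/C)$ such that $p(x,y)$ is inconsistent along $(b_i)_{i \in I}$ whenever $|I| \geq \kappa$. So $p(x,b)$ isi-divides over $C$. By Proposition \ref{prop:nonforking} it does not fork over $C$. Hence (iv) fails, and the final assertion follows too.
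\end{proof}

\begin{corollary}
If $0^\sharp$ does not exist, for example if $V = L$, then neither long dividing nor isi-dividing implies dividing in general. If $\kappa$ is the least Ramsey cardinal then $V_\kappa$ is a model of ZFC without Ramsey cardinals in which both implications hold in every positive theory.
\end{corollary}
\begin{proof}
By Fact \ref{fact:erdos}, the statement $(\mathsf{E})$ fails in the first case and holds in $V_\kappa$ in the second. Now apply Theorem \ref{thm:main}.
\end{proof}

The proofs of Theorems \ref{thm:nsop1} and \ref{thm:ntp2} use different tools, and we do not know a common generalisation. A natural candidate is the class of theories without the antichain tree property, which contains both the NSOP$_1$ theories and the NTP$_2$ theories.

\begin{question}
Does ZFC prove that long dividing implies dividing in every first-order theory without the antichain tree property?
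\end{question}

\end{document}
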